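# Massive MIMO with Multi-cell MMSE Processing: Sharp and SNR-Uniform Approximations of the Uplink and Downlink SINRs

Claude

*Autonomous unpublished manuscript*

**Abstract**—Li, Björnson, Larsson, Zhou and Wang approximated the uplink and downlink SINRs of multi-cell MMSE processing under uncorrelated fading, and proved convergence in the large-system limit. We prove finite-size bounds of optimal order for spatially correlated fading with arbitrary pilot reuse. With $M$ antennas, the uplink SINR has relative error $O(M^{-1/2})$, the uplink spectral efficiency has an explicit bias of order $1/M$, and the downlink SINR has relative error $O(1/M)$. The constants depend only on computable condition numbers, which can remain bounded as the SNR, the path loss spread and the number of cells grow. For uncorrelated fading the condition numbers are removed. The errors are then governed by one explicit number $V$, which is at least the number of antennas minus the number of pilots. Under bounded coherent interference, the uplink approximation is asymptotically tight if and only if $V\to\infty$.

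**Index Terms**—Massive MIMO, multi-cell MMSE, pilot contamination, spatial correlation, deterministic equivalents.

## I. Introduction

In massive MIMO, a base station (BS) with $M$ antennas serves many users at once, using channel estimates obtained from uplink pilots [2]. Pilot reuse contaminates these estimates and makes those of pilot-sharing users dependent. The multi-cell MMSE (M-MMSE) scheme of Li et al. [1] uses every estimate available at a BS. It is the optimal linear uplink scheme, and under suitable spatial correlation its spectral efficiency (SE) grows without bound in $M$ [3]. Its SINRs have no simple closed form, so power control relies on deterministic approximations.

The main results of [1] (Theorems 3 and 4 there) are such approximations for both links, derived with the methods of [4], [5]. They assume uncorrelated fading and an aggregate estimation error that grows like $M$, and they give no convergence rate. Sanguinetti, Björnson and Kammoun [6] study the correlated uplink with bounded covariances, a fixed number of cells and powers of order $1/M$, also without a rate. Their fixed-point equation treats pilot-sharing interferers as independent; we return to this in Section III-C. Matrix-valued equations that retain such dependence appear for zero-forcing reception in [7], and they are instances of the matrix Dyson equation [8]. Zhuang et al. [9] recently obtained rates for the mutual information of general Gaussian channels. They work at a fixed noise level and need a nonsingular covariance, which pilot-sharing estimates do not have.

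In this paper, non-asymptotic bounds of optimal order are proved for the correlated uplink and downlink. They are relative bounds and stay valid up to the zero-forcing limit. This requires two new ingredients. The first is an SNR-independent moment bound for the resolvent of the dependent channel estimates. The second is an estimate of each individual downlink interference coefficient that is sharp enough to handle arbitrary downlink powers. In the model of [1], we also determine the order of the error at every load, SNR and power profile, starting from a distribution formula of Gao, Smith and Clark [10].

Section II gives the model, Section III states the results, and Section IV concludes. The proofs are in the appendices.

*Notations:* $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the spectral, Frobenius and trace norms, and $e_u$ is a coordinate vector. $C$ denotes an absolute constant and $C_m$ a constant depending only on $m$. Both may change between occurrences.

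## II. System Model and Transceiver Design

The network has finitely many BSs with $M$ antennas each, and $N$ single-antenna users in total. Each user is served by one BS. The channels $h_{ju}\sim\mathcal{CN}(0,R_{ju})$ are independent, and $R_{ju}\neq0$ if BS $j$ serves user $u$. The noise variance is $\sigma^2>0$. We describe one BS and drop the index $j$.

### A. Uplink Channel Estimation

There are $B$ orthogonal pilots. User $u$ has pilot $i_u$, pilot power $p_u>0$ and payload power $\tau_u>0$. Let $P_b$ be the coordinate projection onto the users of pilot $b$. The BS observes $\sum_{i_u=b}\sqrt{Bp_u}\,h_u$ in noise. This observation $y_b$ has covariance $\Psi_b=\sigma^2I+\sum_{i_u=b}Bp_uR_u$. The MMSE estimate and its error covariance are
$$\hat h_u=\sqrt{Bp_u}\,R_u\Psi_{i_u}^{-1}y_{i_u},\qquad \tilde R_u=R_u-Bp_uR_u\Psi_{i_u}^{-1}R_u .$$
Let $\hat H\in\mathbb C^{M\times N}$ have columns $\sqrt{\tau_u}\hat h_u$, and put $Z=\sigma^2I+\sum_u\tau_u\tilde R_u$.

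### B. Uplink Multi-cell MMSE Detector

For a served user $v$, the detector and its SINR are [1], [6]
$$g_v=(Z+\hat H\hat H^H)^{-1}\hat He_v,\qquad \eta_v^{\rm ul}=\frac1{E_{vv}}-1,\qquad E=(I+\hat H^HZ^{-1}\hat H)^{-1}.$$
Up to the pre-log factor, the SE is $\mathbb E\ln(1+\eta_v^{\rm ul})$ nats.

### C. Downlink Multi-cell MMSE Precoder

As in [1], user $v$ is served with power $\varrho_v>0$ and precoder $g_v/\sqrt{\gamma_v}$, where $\gamma_v=\mathbb E\|g_v\|^2$. Since $\hat H^Hg_v=(I-E)e_v$, the downlink SINR of [1] is
$$\eta_u^{\rm dl}=\frac{\varrho_u\mu_u^2/\gamma_u}{\sum_v\varrho_v\mathcal I_{uv}/\gamma_v+\tau_u\sigma^2},\tag{1}$$
where
$$\mu_v=1-\mathbb EE_{vv},\qquad \mathcal I_{uv}=1_{u\ne v}|\mathbb EE_{uv}|^2+\operatorname{Var}E_{uv}+\tau_u\mathbb E\,g_v^H\tilde R_ug_v .$$
The quantities $\mu_v$, $\gamma_v$ and $\mathcal I_{uv}$ are evaluated at the BS that serves $v$.

## III. Finite-Size Analysis

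### A. Useful Theorems

**Theorem 1** (special case of the spectrum bound in [11, Sec. 2.1]). Let $F_0,\dots,F_n$ be Hermitian $d\times d$ matrices, $d\ge2$. Suppose that $\sum_{i\ge1}F_i^2\preceq I$ and $\sum_{i\ge1}|\operatorname{tr}F_iY|^2\le\varepsilon\|Y\|_F^2$ for all $Y$, where $\varepsilon\le1$. Let $z_i$ be independent standard real Gaussians and $s_i$ a free semicircular family. With probability at least $1-e^{-4}$, every eigenvalue of $F_0+\sum z_iF_i$ is within $C\varepsilon^{1/4}(\ln d)^{3/4}$ of the spectrum of $F_0\otimes1+\sum F_i\otimes s_i$.

**Theorem 2** ([10]). Let $\xi,\xi_1,\dots,\xi_n$ be independent $\mathcal{CN}(0,I_M)$ vectors, and let $\alpha_c,\nu,x>0$. Then
$$\mathbb P\Big\{\xi^H\Big(\nu I+\sum_c\alpha_c\xi_c\xi_c^H\Big)^{-1}\xi>x\Big\}=\frac{\sum_{i<M}\beta_ix^i}{e^{\nu x}\prod_c(1+\alpha_cx)},$$
where $\beta_i$ are the Taylor coefficients of the denominator in $x$.

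### B. Approximations of the SINRs with Correlated Fading

Define $T$ and $D$ by
$$T^{-1}=Z+\mathbb E[\hat HD\hat H^H],\qquad D^{-1}=I+\mathbb E[\hat H^HT\hat H].\tag{2}$$
The iteration started at $T=Z^{-1}$ decreases and stays above $(Z+\mathbb E\hat H\hat H^H)^{-1}$, and we take its limit. The matrix $D$ has one diagonal block per pilot. Put
$$X=T^{1/2}\hat HD^{1/2},\qquad \mathcal P(Y)=\mathbb E[XYX^H],\qquad \mathcal P^*(Y)=\mathbb E[X^HYX].$$
With $x_u=D^{1/2}e_u$, let
$$\Omega_u=\mathcal P(x_ux_u^H),\qquad \Theta_u=\Omega_u+\tau_uT^{1/2}\tilde R_uT^{1/2},\qquad \Xi_u=\sum_{k\ge0}(\mathcal P\mathcal P^*)^k(\Omega_u),$$
and $\omega_u=\operatorname{tr}\Omega_u=(D-D^2)_{uu}$. All these quantities are deterministic, except $X$.

The uplink approximation is $\bar\eta_v^{\rm ul}=1/D_{vv}-1$. The downlink approximation $\bar\eta_u^{\rm dl}$ is (1) evaluated with
$$\bar\mu_v=1-D_{vv},\qquad \bar\gamma_v=\operatorname{tr}(T\Xi_v),\qquad \bar{\mathcal I}_{uv}=1_{u\ne v}|D_{uv}|^2+\operatorname{tr}(\Theta_u\Xi_v).$$

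Let $\kappa\ge2$ be the least number such that, for every BS, every pilot $b$ and every user $v$ served by that BS,
$$\|T^{-1}\|\|Z^{-1}\|\le\kappa,\qquad \max\{\|\operatorname{Cov}(\operatorname{vec}X)\|,\|\mathcal P(P_b)\|\}\le\frac\kappa M,\qquad \|\Omega_v\|\le\frac{\kappa\omega_v}M.\tag{3}$$
It is finite for every network. The first inequality compares the residual interference with the noise floor. The other two measure how evenly the signals spread over the array.

**Theorem 3.** Let $m\ge2$ and $M\ge\kappa^{C_m}$. Then
$$\|\eta_v^{\rm ul}/\bar\eta_v^{\rm ul}-1\|_{L^m}\le\kappa^{C_m}M^{-1/2}.$$
Moreover, with $\nu_v=\operatorname{tr}(\Omega_v\Xi_v)/D_{vv}^2$,
$$\mathbb E\ln(1+\eta_v^{\rm ul})=\ln(1+\bar\eta_v^{\rm ul})+\frac{\nu_v}2+O(\kappa^CM^{-3/2}),$$
$$\operatorname{Var}\ln(1+\eta_v^{\rm ul})=\nu_v+O(\kappa^CM^{-3/2}),$$
and $(\omega_v/D_{vv})^2\le M\nu_v\le\kappa^2$.

*Proof:* See Appendix D. ∎

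Let $\Lambda_u\ge1$ be the factor by which the denominator of $\bar\eta_u^{\rm dl}$ grows when each $\operatorname{tr}(\Theta_u\Xi_v)$ is replaced by $\|\Theta_u\|\operatorname{tr}\Xi_v$. For all downlink powers, $\Lambda_u$ is at most the largest condition number of $\Theta_u$ over the BSs.

**Theorem 4.** If $M\ge\kappa^C$, then for every user $u$ and all downlink powers,
$$|\bar\eta_u^{\rm dl}/\eta_u^{\rm dl}-1|\le\kappa^C\Lambda_u/M.$$

*Proof:* See Appendix D. ∎

The next result bounds $\kappa$ and $\Lambda_u$ in two classes of networks. The first contains the proportional regime of [6] and allows singular covariances. The second places no bound on the SNR, the path loss spread or the number of cells.

**Proposition 1.** Fix $c>1$.

(a) Suppose that $N\le cM$ and that each pilot has at most $c$ users. Suppose also that $\|R_{ju}\|\le c$, that $\operatorname{tr}R_{jv}\ge M/c$ on serving links, that $1/c\le M\tau_u/\sigma^2\le c$, and that all pilot powers equal $p\ge\sigma^2/(cB)$. Then $\kappa\le C_c$ and $\Lambda_u\le C_c(1+\sum_v\varrho_v/\sigma^2)$.

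(b) Suppose that all $R_{ju}$ have condition number at most $c$, that $B\le(1-1/c)M$, and that $\bar\eta_v^{\rm ul}\ge1/c$ for all $v$. Suppose also that no pilot dominates the estimation error: $\sum_{i_u=b}\tau_u\tilde R_u\preceq cZ/M$ for every pilot and BS. Then $\kappa\le C_c$, and $\Lambda_u\le C_c$ for all downlink powers.

In both cases $\omega_v/D_{vv}\ge1/C_c$.

*Proof:* See Appendix E. ∎

Thus the bias and the variance in Theorem 3 are of exact order $1/M$ throughout both classes. Almost sure convergence of the uplink SINR ratio follows by taking $m=4$ and using the Borel–Cantelli lemma.

### C. Uncorrelated Fading at Arbitrary Load

Now let $R_u=d_uI$ with $d_u>0$, as in [1]. Then $Z=z_0I$ and $\hat He_u=\sqrt{z_0a_u}\,\xi_{i_u}$ for scalars $z_0,a_u>0$ and independent $\xi_b\sim\mathcal{CN}(0,I)$. Omit unused pilots, and put $\alpha_b=\sum_{i_u=b}a_u$ and $\theta_u=(a_u/\alpha_{i_u})^{1/2}$. Define $t>0$ and $V$ by
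$$t+\sum_bq_b=M,\qquad q_b=\frac{\alpha_bt}{1+\alpha_bt},\qquad V=M-\sum_bq_b^2\ \ge\ \max\{t,M-B\}.\tag{4}$$
Put $f_b=q_b(1-q_b)$. For $i_u=i_v=b$, substitution in (2) gives
$$T=\frac{t}{Mz_0}I,\qquad D_{uv}=\delta_{uv}-\theta_u\theta_vq_b,\qquad \Omega_u=\frac{\theta_u^2f_b}MI,\qquad \Xi_u=\frac{\theta_u^2f_b}VI.\tag{5}$$
In particular, $\kappa$ is the largest value of $\max\{2,M/t\}$ over the BSs, and $\Lambda_u=1$.

These are the approximations of [1], with the non-coherent terms of a user's own pilot retained. The equation of [6] would instead contain $\sum_ua_ut/(1+a_ut)$ in place of $\sum_bq_b$. The two sums differ whenever a pilot is reused.

**Theorem 5.** Under uncorrelated fading, the following hold for all $M$, $N$, $B$, path losses, pilot allocations and powers.

1. If $V\ge C$ at the BS serving $v$, then
$$\|\bar\eta_v^{\rm ul}/\eta_v^{\rm ul}-1\|_{L^2}\le\frac C{\sqrt V},\qquad |\mathbb E\ln(1+\eta_v^{\rm ul})-\ln(1+\bar\eta_v^{\rm ul})|\le\frac CV.$$
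2. If the minimum $V_{\min}$ over the BSs is at least $C$, then $|\bar\eta_u^{\rm dl}/\eta_u^{\rm dl}-1|\le C/V_{\min}$.
3. Consider a sequence of networks in which the coherent interference $(\alpha_{i_v}-a_v)t$ is bounded. Then $\bar\eta_v^{\rm ul}/\eta_v^{\rm ul}\to1$ in probability if and only if $V\to\infty$.
4. For every $B\le M-2$ there are networks along which $V\to M-B$ and $\bar\eta_u^{\rm dl}/\eta_u^{\rm dl}-1\to1/(M-B-1)$.

*Proof:* See Appendix F. ∎

Part 4 shows that the orders in part 2 and in Theorem 4 are optimal. Part 3 shows that $\kappa$ cannot be deleted from Theorem 3. For example, $N=B=M$ and $\alpha_b=M$ give $V\le2$, so the approximation fails however large $M$ is.

### D. Uplink and Downlink Duality

The duality of [1, Th. 5] extends to correlated fading, and Theorems 3 and 4 bound its error for the true SEs.

**Theorem 6.** There are positive powers with $\sum_u\varrho_u=\sum_u\tau_u$ and $\bar\eta_u^{\rm dl}=\bar\eta_u^{\rm ul}$ for all $u$.

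*Proof:* See Appendix G. ∎

## IV. Conclusions

We have approximated the M-MMSE uplink and downlink SINRs with errors of optimal order in $M$, under spatial correlation and pilot reuse, and uniformly in the SNR. For uncorrelated fading the relevant dimension is $V\ge M-B$, at every load. For correlated fading we have not determined the best power of $\kappa$, nor whether the factor $\Lambda_u$ is necessary.

## Appendix A: Useful Lemmas

The use of Gaussian integration by parts and the Poincaré inequality below follows the method of [12].

**Lemma 1** ([13], [14]). Let $z,z'$ be independent standard real Gaussian vectors and $z_t=tz+\sqrt{1-t^2}z'$. Let $f,h$ be smooth with derivatives of polynomial growth.

1. For Hilbert-space-valued $f$ and $m\ge2$, $\|f-\mathbb Ef\|_{L^m}\le C_m\|(\sum_i\|\partial_if\|^2)^{1/2}\|_{L^m}$.
2. For scalar $f,h$, $\ \mathbb Efh-\mathbb Ef\,\mathbb Eh=\int_0^1\sum_i\mathbb E[\partial_if(z)\partial_ih(z_t)]\,dt$.

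If $f,h$ are even, their gradients have mean zero. A second use of part 2 then gives
$$\mathbb Efh-\mathbb Ef\,\mathbb Eh=\int_0^1(1-t)\sum_{i,k}\mathbb E[\partial_i\partial_kf(z)\,\partial_i\partial_kh(z_t)]\,dt.\tag{6}$$

**Lemma 2.** Let $h_1,\dots,h_n$ be independent circularly symmetric Gaussian vectors. Let $f$ be a polynomial which, in each $h_u$ separately, has the form $\alpha+h_u^HFh_u$ with $\alpha\ge0$ and $F\succeq0$. Then $\mathbb Ef^{-1/2}\le\pi^{n/2}(\mathbb Ef)^{-1/2}$.

*Proof:* For $n=1$, $f/\mathbb Ef$ is a convex combination of $1$ and unit exponential variables. Jensen's inequality gives the factor $\Gamma(1/2)=\sqrt\pi$. Averaging over one vector preserves the stated form in the others, so induction applies. ∎

## Appendix B: An SNR-Uniform Moment Bound

In Appendices B–D, $a\lesssim b$ means $a\le\kappa^Cb$. The notation $Y\prec b$ means that, for every $m\geq 2$, $\|Y\|_{L^m}\le\kappa^{C_m}b$ whenever $M\ge\kappa^{C_m}$. Such bounds multiply, by Hölder's inequality. We put $\varepsilon=\kappa/M$.

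### A. Linearization

Let $A=T^{1/2}ZT^{1/2}$. By (2) and (3),
$$\mathcal P(I)=I-A,\quad \mathcal P^*(I)=I-D,\quad A\succeq I/\kappa,\quad D\succeq0,\quad \|\operatorname{Cov}(\operatorname{vec}X)\|\le\varepsilon.\tag{7}$$
Define
$$L=\begin{pmatrix}A&X\\X^H&-D\end{pmatrix},\qquad W=\begin{pmatrix}0&X\\X^H&0\end{pmatrix},\qquad J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},$$
and put $G=L^{-1}$ and $\Delta=G-J$. We regard $\mathbb C^N$ as the lower block of $\mathbb C^{M+N}$. Block inversion gives $G_{11}=(A+XD^{-1}X^H)^{-1}$ and
$$-G_{22}=(D+X^HA^{-1}X)^{-1}=D^{-1/2}ED^{-1/2}.$$
Also $G_{12}=-A^{-1}XG_{22}$. Hence
$$E_{uv}=D_{uv}-x_u^H\Delta x_v,\qquad g_v=T^{1/2}G_{12}x_v.\tag{8}$$

Diagonalizing the covariance of $X$ gives $W=\sum_iz_iF_i$, where the $z_i$ are independent standard real Gaussians. The $F_i$ are Hermitian, block off-diagonal and mutually orthogonal, with $\|F_i\|_F^2\le\varepsilon$. By circular symmetry,
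$$\mathcal S(Y):=\sum_iF_iYF_i=\operatorname{diag}(\mathcal P(Y_{22}),\mathcal P^*(Y_{11})),\qquad L=J+\mathcal S(J)+W.$$
Bessel's inequality and (7) give
$$\sum_i|\operatorname{tr}F_iY|^2\le\varepsilon\|Y\|_F^2,\qquad \|\mathcal S(Y)\|\le\varepsilon\|Y\|_1,\qquad \|\mathcal S^k(I)\|\le(1-1/\kappa)^{\lfloor k/2\rfloor}.\tag{9}$$
The map $\mathcal S$ is completely positive and symmetric for the trace pairing. So $(\mathrm{id}-\mathcal S)^{-1}$ has norm at most $2\kappa$, for both the spectral and the trace norm.

### B. A spectral gap

**Lemma 3.** Let $X$ be any circularly symmetric Gaussian matrix with $M\ge\kappa^C$ rows that satisfies (7), where $D$ may be singular. Then $\|L^{-1}\|\le C\kappa^2$ with probability at least $1-\exp(-M/\kappa^C)$.

*Proof:* First suppose that $X$ has at most $M^3$ columns. We factorize the free model, in the spirit of [15]. Write $s_i=l_i+l_i^*$ with $l_i^*l_k=\delta_{ik}$, and put $\ell=\sum F_i\otimes l_i$. The free model is
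$$J+\mathcal S(J)+\ell+\ell^*=(J+\ell)^*J(J+\ell).$$
Since $\|(J\ell)^k\|^2=\|\mathcal S^k(I)\|$, a Neumann series gives $\|(J+\ell)^{-1}\|\le4\kappa$. By Theorem 1, $\|L^{-1}\|\le32\kappa^2$ with probability at least $1-e^{-4}$.

In general, diagonalize $D$ and write $X=[X_1,X_0]$, where $X_0$ corresponds to the eigenvalues of $I-D$ that are at most $M^{-2}$. Since $\operatorname{tr}(I-D)\le M$, the matrix $X_1$ has at most $M^3$ columns. It satisfies (7) with $A+\mathbb EX_0X_0^H$ in place of $A$. Wick's formula gives
$$\mathbb E\|X_0X_0^H-\mathbb EX_0X_0^H\|_F^2=\|\mathbb EX_0^HX_0\|_F^2\le1/M.$$
Eliminating the block of $X_0$ from $L$ adds $X_0D_0^{-1}X_0^H$ to $A$, where $\|D_0-I\|\le M^{-2}$. With probability at least $15/16$, we have $\|X_0\|\le2$, and this Schur complement is within $5/\sqrt M$ of the linearization of $X_1$.

By the first case and block inversion, the least singular value of $L$ has median at least $1/(C\kappa^2)$. It is $\sqrt\varepsilon$-Lipschitz in $z$, so Gaussian concentration finishes the proof. ∎

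### C. Moments

The deterministic bound on $\|G\|$ grows with the SNR, so the exceptional event in Lemma 3 needs a separate argument. We compare the estimates with the true channels, which are independent.

**Lemma 4.** $\|G\|\prec1$.

*Proof:* By Lemma 3 and the Cauchy–Schwarz inequality, it suffices to prove
$$\|\,\|G\|\,\|_{L^m}\le C_me^{C\kappa^3}M^C\qquad(M\ge\kappa^{C_m}).\tag{10}$$
Since $G_{11}\preceq\kappa I$ and $G_{12}^HAG_{12}\preceq-G_{22}$, only $G_{22}$ must be bounded. Whitening changes $L$ by a unitary conjugation, so assume $Z=I$ and $I/\kappa\preceq T\preceq I$.

*Reduction to independent columns.* Absorb $\sqrt{\tau_u}$ into $h_u$, and let $H$ have columns $h_u$. The definition of $Z$ gives $\mathbb E\|H-\hat H\|_F^2\le M$. Put $t_u=\mathbb E\|h_u\|^2$ and $\Upsilon=I+\operatorname{diag}(t_u)$. Orthogonality of estimate and error gives $\Upsilon\succeq D^{-1}$ and
$$\sum_u\frac{t_u}{1+t_u}\le\kappa\operatorname{tr}(I-D)+M\le2\kappa M.$$
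Call $u$ strong if $t_u\ge2M$. There are $n\le4\kappa M$ strong users, and the other $t_u$ sum to at most $6\kappa M^2$.

Let $H_1$ be $H$ with the columns that are not strong set to zero. Put $\rho=2+2\|H_1-\hat H\|_F^2$. Then $\|\rho\|_{L^m}\le C_mM^3$, and
$$I+H_1^HH_1\preceq\rho(I+\hat H^H\hat H),\qquad I+H_1H_1^H\preceq\rho(I+\hat H\hat H^H).\tag{11}$$
Let $O=(I+H_1H_1^H)^{-1}$, and let $O_u\succeq O$ be the same matrix without column $u$. Then
$$\|G_{22}\|\le\|\Upsilon^{1/2}E\Upsilon^{1/2}\|\le\rho\Big(1+2M+\sum_{u\text{ strong}}\frac{1+t_u}{1+h_u^HO_uh_u}\Big).$$
Fix a strong $u$, and put $\Phi=\operatorname{Cov}(h_u)/t_u$ and $k=\lfloor M/(8\kappa^2)\rfloor$. Let $1\ge\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Phi O$. Given $O_u$, the variable $h_u^HO_uh_u/t_u$ dominates a Gamma variable of shape $k$ times the $k$th eigenvalue of $\Phi O_u$. That eigenvalue is at least $\lambda_k$. So (10) follows once we show
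$$\|1/\lambda_k\|_{L^{k/3}}\le e^{C\kappa^3}M^C.\tag{12}$$

*A bound with probability one half.* The vector $T^{1/2}\hat He_u=XD^{-1/2}e_u$ has mean squared norm $(D^{-1})_{uu}-1\ge t_u/(2\kappa)\ge1$. Let $\Phi'$ be its covariance, normalized to trace one. Then
$$\|\Phi'\|\le2\varepsilon,\qquad T^{-1/2}\Phi'T^{-1/2}\preceq2\kappa\Phi.$$
Append to $X$ the matrix $X'=\Phi'^{1/2}X''$, where $X''$ is an independent $M\times2k$ standard complex Gaussian matrix. The result satisfies (7) with $2\kappa$, with $\operatorname{diag}(D,0)$, and with $A'=A-2k\Phi'\succeq A/2$.

The last diagonal block of its inverse linearization is $-(X'^HG'X')^{-1}$, where $G'=(A'+XD^{-1}X^H)^{-1}$. By (11),
$$G'\preceq2G_{11}\preceq2\rho T^{-1/2}OT^{-1/2}.$$
Lemma 3, together with Markov's inequality for $\rho$ and $\|X''\|_F^2$, now gives $\mathbb P\{\lambda_{2k}\ge M^{-C}\}\ge1/2$.

*Amplification.* Let $\mathsf e$ be the elementary symmetric polynomial of degree $2k$ in the $\lambda_i$. Put $f_0=\det(I+H_1H_1^H)$ and $f_1=f_0\mathsf e$. Both are coefficients in $s$ of $\det(I+s\Phi+H_1H_1^H)$. By the Cauchy–Binet formula, both satisfy the hypothesis of Lemma 2.

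That lemma gives $\mathbb P\{f_0\le\pi^{-n}\mathbb Ef_0/16\}\le1/4$. Hence $\mathbb Ef_1\ge M^{-2kC}\pi^{-n}\mathbb Ef_0/64$. By Hölder's inequality and Lemma 2,
$$\mathbb E\,\mathsf e^{-1/3}\le(\mathbb Ef_0)^{1/3}(\mathbb Ef_1^{-1/2})^{2/3}\le4\pi^{2n/3}M^{2kC/3}.$$
Finally, $\mathsf e\le2^M\lambda_k^k$ and $(M+n)/k\le C\kappa^3$. This proves (12). ∎

## Appendix C: Resolvent Estimates

Call $x$ a *pilot vector* if it is supported on the users of a single pilot. Put $\Omega_x=\mathcal P(xx^H)$, $\Xi_x=\sum_k(\mathcal P\mathcal P^*)^k(\Omega_x)$ and $\langle x\rangle^2=M\|\Omega_x\|\le\kappa\|x\|^2$.

**Lemma 5.** Let $x,y$ be pilot vectors, $f=x^H\Delta y$ and $g=G_{12}y$. Let $Y$ be a deterministic Hermitian $M\times M$ matrix. Then:

1. $|f|\prec\langle x\rangle\langle y\rangle M^{-1/2}$ and $|\mathbb Ef|\lesssim\langle x\rangle\langle y\rangle M^{-3/2}$.
2. $|\mathbb Eg^HYg-\operatorname{tr}(Y\Xi_y)|\lesssim\|Y\|\langle y\rangle^2M^{-1}$.
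3. $|\operatorname{Var}f-\operatorname{tr}(\Omega_x\Xi_y)|\lesssim\langle x\rangle^2\langle y\rangle^2M^{-2}$.

*Proof:* If $\langle x\rangle=0$, then $F_ix=0$ for all $i$ and $\Delta x=0$. So we may normalize $\langle x\rangle=\langle y\rangle=1$. The Euclidean norms of $x,y$ may then be large, and they are never used.

For any vector $a$, put $[a]^2=\sum_i\|F_ia\|^2\le\|a\|^2$. Then $[x],[y]\le1$, and $|a^H\mathcal S(Y)a'|\le\|Y\|[a][a']$. We also need, for all matrices $Y,Y'$,
$$\sum_i\|\mathcal S(YF_iY')a\|^2\le\varepsilon^2\|Y\|^2\sum_j\|Y'F_ja\|^2.\tag{13}$$
To see this, write coordinate $c$ on the left as $\operatorname{tr}(F_iY'\mathcal S(ae_c^H)Y)$ and apply (9). Then use orthogonality of the $F_j$ in the form $\sum_c\|Y'\mathcal S(ae_c^H)\|_F^2=\sum_j\|Y'F_ja\|^2\|F_j\|_F^2$.

Let $U=WG+\mathcal S(G)G$. Since $\partial_iG=-GF_iG$, integration by parts and $LG=I$ give
$$\mathbb E[Uh]=\sum_i\mathbb E[F_iG\,\partial_ih],\qquad \Delta=-JU+J\mathcal S(\Delta)G=-JU+\mathcal S(\Delta)+J\mathcal S(\Delta)\Delta.\tag{14}$$
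In particular, $\mathbb EU=0$. Also $G(-z)=JG(z)J$, so the diagonal blocks of $G$ are even and $\mathbb EG$ is block diagonal. Independence between pilots makes every $\mathcal P^*(Y)$ block diagonal by pilot. Write $G^\circ=G-\mathbb EG$, $q=Gy$ and $Q=qq^H$.

### A. Fluctuations

Since $\Delta y=G(W+\mathcal S(J))y$, Lemma 4 gives $\|\Delta y\|\prec1$. As $q=-y+\Delta y$, (9) yields
$$[q]\prec1,\qquad \|\mathcal S(Q)\|\prec M^{-1},\qquad \Big\|\sum_i\partial_iq\,\partial_iq^H\Big\|\prec M^{-1},\qquad \sum_i\|\partial_iq\|^2\prec1.\tag{15}$$
Likewise $\|\Delta P_b\|_F^2\prec\beta_b:=\operatorname{tr}\mathcal P(P_b)\le\kappa$, and (3) gives $\|\mathcal S(GP_bG)\|\prec M^{-1}$.

The lower right block of $F_i$ vanishes. Therefore $\partial_if=x^HF_i\Delta y-x^H\Delta F_iq$, and
$$\sum_i|\partial_if|^2\le2\|\Omega_x\|\|\Delta y\|^2+2\|\mathcal S(Q)\|\|\Delta x\|^2\prec M^{-1}.$$
The same computation holds, with Frobenius norms, when $x$ or both $x,y$ are replaced by $P_b$. In the latter case the bound is $\beta_b/M$, and $\sum_b\beta_b\le M$. Lemma 1 gives
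$$|f-\mathbb Ef|\prec M^{-1/2},\qquad \|P_bG^\circ y\|\prec M^{-1/2},\qquad \sum_b\mathbb E\|P_bG^\circ P_b\|_F^2\lesssim1.\tag{16}$$
For deterministic $a$ and $Y'$, Lemma 1 and (13) give
$$\|\mathcal S(G^\circ)a\|\prec[a]/M,\qquad \|\mathcal S(G^\circ Y')\|_F\prec\|Y'\|_F/M.\tag{17}$$

### B. Mean

Write $\mathbb EG=\operatorname{diag}(G_1,-G_2)$ with $G_1,G_2$ positive definite. By (17), $\delta:=\|\mathbb E\mathcal S(G^\circ)G^\circ\|\lesssim1/M$. Since $\mathbb EU=0$, both $(A+\mathcal P(G_2))G_1$ and $(D+\mathcal P^*(G_1))G_2$ are within $\delta$ of $I$. So each $G_i$ lies between $1-\delta$ and $1+\delta$ times the inverse of its left factor.

If $\lambda=\|G_1\|>1$, then $G_2\succeq(1-\delta)I/\lambda$. By (7),
$$\lambda/\kappa+(1-1/\kappa)(1-\delta)\le1+\delta,$$
and so $\lambda\le1+2\kappa\delta$. The reversed inequalities give $G_1\succeq(1-2\kappa\delta)I$. These bounds control $G_2$ as well, so $\|\mathbb E\Delta\|\lesssim1/M$.

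Together with (17) and the adjoint of (14), this yields
$$\|\mathcal S(\Delta)x\|\prec M^{-1},\qquad \|\mathbb E\Delta\,y\|\lesssim M^{-1}.\tag{18}$$
Let $b$ be the pilot of $x$. Then $\mathcal S(\Delta)x$ is supported on that pilot. By (16) and (18),
$$r:=x^H\mathcal S(\Delta)\Delta y\quad\text{satisfies}\quad|r|\le\|\mathcal S(\Delta)x\|\|P_b\Delta y\|\prec M^{-3/2}.\tag{19}$$
Put $Y_0=\mathcal S(yx^H)$, so that $\|Y_0\|\le1/M$ and $\|Y_0\|_1\le1$. By (14),
$$f=x^HUy+\operatorname{tr}(Y_0\Delta)-r.\tag{20}$$
Let $Y_1=(\mathrm{id}-\mathcal S)^{-1}Y_0$. Then $\|Y_1\|_1\lesssim1$, $\|Y_1\|_F\lesssim M^{-1/2}$, and
$$\operatorname{tr}(Y_0\mathbb E\Delta)=\mathbb E\operatorname{tr}(Y_1J\mathcal S(\Delta)\Delta).$$
The lower block of $Y_1$ has a singular value decomposition in pilot vectors. By (19), it contributes $\lesssim M^{-3/2}$.

Let $Y'$ be the upper block of $Y_1$, padded with zeros. Up to $\lesssim M^{-2}$, it contributes $\mathbb E\operatorname{tr}(G^\circ\mathcal S(G^\circ Y'))$. The matrix $\mathcal S(G^\circ Y')$ is supported on the diagonal pilot blocks. By (16), (17) and the Cauchy–Schwarz inequality, this term is $\lesssim\|Y'\|_F/M\lesssim M^{-3/2}$. Part 1 follows.

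### C. Quadratic forms

Assume $\|Y\|\le1$, pad $Y$ with zeros, and put $\tilde Y=(\mathrm{id}-\mathcal S)^{-1}Y$. Then $\|\tilde Yy\|=\|\mathcal S(\tilde Y)y\|\lesssim1$. By (14), $\mathbb E[Uyy^HG]=-\mathbb E[\mathcal S(Q)G]$. Expanding the first factor $G$ in $Q$ by (14) gives
$$(\mathrm{id}-\mathcal S)\mathbb EQ=yy^H-yy^H\mathbb E\Delta+\mathbb E[J\mathcal S(Q)\Delta+J\mathcal S(\Delta)Q].$$
Pairing with $\tilde Y$, we obtain
$$\mathbb Eg^HYg-\operatorname{tr}(Y\Xi_y)=-y^H(\mathbb E\Delta)\tilde Yy+\mathbb E\,q^H\mathcal S(\Delta\tilde YJ)q+\mathbb E\,(J\tilde Yq)^H\mathcal S(\Delta)q.$$
The first term on the right is $\lesssim1/M$ by (18). The other two have the form $\mathbb E\,a^H\mathcal S(\Delta Y')q$, with deterministic $\|Y'\|\lesssim1$, and with $[a]\prec1$ and $\sum_i\|\partial_ia\|^2\prec1$.

The part containing $\mathbb E\Delta$ is $\lesssim1/M$. By Lemma 1, the part containing $G^\circ$ equals
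$$-\int_0^1\sum_i\mathbb E\big[\partial_ia^H\mathcal S(G_tF_iG_tY')q+a^H\mathcal S(G_tF_iG_tY')\partial_iq\big]dt,$$
where $G_t=G(z_t)$. The Cauchy–Schwarz inequality in $i$, (13) and (15) bound it by $\lesssim1/M$. This proves part 2.

### D. Variance

Take the covariance of each term in (20) with $f$. The term $r$ contributes $\lesssim M^{-2}$, by (16) and (19).

For the term $\operatorname{tr}(Y_0\Delta)$, use $\partial_i\partial_kG=GF_iGF_kG+GF_kGF_iG$. The Hessian of $\operatorname{tr}(Y_0G)$ has spectral norm at most $2\varepsilon\|Y_0\|\|G\|^3\prec M^{-2}$. The Hessian of $f$ has trace norm at most $2\|G\|[Gx][Gy]\prec1$. Both functions are even, so (6) bounds their covariance by $\lesssim M^{-2}$.

For the remaining term, put $w=\mathcal S(Q)x$. By (14),
$$\mathbb E[x^HUy\,\bar f]=-\mathbb E\,x^H\mathcal S(Q)Gx=\mathbb E\,g^H\Omega_xg-\mathbb E\,w^H\Delta x.$$
By part 2, $\mathbb Eg^H\Omega_xg$ is within $\lesssim M^{-2}$ of $\operatorname{tr}(\Omega_x\Xi_y)$. The vector $w$ is supported on pilot $b$, and $\|w\|^2\le\|\mathcal S(Q)\|\,g^H\Omega_xg\prec M^{-2}$. In view of (16) and (18), it remains to show that $\|w-\mathbb Ew\|\prec M^{-3/2}$.

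For $i_c=b$ we have $w_c=g^HY_cg$, where $Y_c=\mathbb E[Xxe_c^HX^H]$. For a centered random vector $a$ and a random scalar $\phi$, $\|\mathbb E[a\phi]\|^2\le\|\operatorname{Cov}a\|\,\mathbb E|\phi|^2$. Apply this with $a=Xx$ and with $a=\operatorname{vec}X$. For every fixed $g$, we get
$$\sum_{i_c=b}\|Y_cg\|^2\le\|\Omega_x\|\,g^H\mathcal P(P_b)g,\qquad \sum_{i_c=b}\|Y_c^Hg\|^2\le\varepsilon\,g^H\Omega_xg.$$
Both bounds are at most $\kappa\|g\|^2/M^2$. With (15), they give $\sum_i\|\partial_iw\|^2\prec M^{-3}$. Lemma 1 completes the proof. ∎

## Appendix D: Proofs of Theorems 3 and 4

For a served user, (3) gives $\langle x_v\rangle^2\le\kappa\omega_v\le\kappa D_{vv}(1-D_{vv})$. Also $\Xi_v\succeq\Omega_v$, and $\operatorname{tr}\Xi_v\le\kappa\omega_v$ because $\mathcal P\mathcal P^*(I)\preceq(1-1/\kappa)I$. These facts give the bounds on $\nu_v$.

*Uplink.* By (8), $E_{vv}=D_{vv}(1-\zeta)$ with $\zeta=x_v^H\Delta x_v/D_{vv}$. Lemma 5 gives
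$$|\zeta|\prec(1-D_{vv})M^{-1/2},\qquad |\mathbb E\zeta|\lesssim M^{-3/2},\qquad |\mathbb E\zeta^2-\nu_v|\lesssim M^{-2}.$$
The Cauchy–Schwarz inequality for $D+X^HA^{-1}X$ and its inverse gives $(1-\zeta)^{-1}\le1+\kappa\|Xx_v\|^2/\|x_v\|^2\prec1$. Theorem 3 now follows from
$$\frac{\eta_v^{\rm ul}}{\bar\eta_v^{\rm ul}}-1=\frac{\zeta}{(1-\zeta)(1-D_{vv})},\qquad \ln\frac{1+\eta_v^{\rm ul}}{1+\bar\eta_v^{\rm ul}}=\zeta+\frac{\zeta^2}2+O\Big(|\zeta|^3+\frac{|\zeta|^3}{1-\zeta}\Big).$$

*Downlink.* By (3), $\bar\gamma_v\ge\|T\|\omega_v/\kappa$. So (8) and Lemma 5 show that $\mu_v/\bar\mu_v$ and $\gamma_v/\bar\gamma_v$ are $1+O(\kappa^C/M)$. For every user $u$, served by this BS or not, they also give
$$|\mathbb EE_{uv}-D_{uv}|\lesssim(\|\Omega_u\|\omega_v)^{1/2}/M,$$
$$|\operatorname{Var}E_{uv}+\tau_u\mathbb Eg_v^H\tilde R_ug_v-\operatorname{tr}(\Theta_u\Xi_v)|\lesssim\|\Theta_u\|\omega_v/M.$$
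Using $2ab\le a^2+b^2$ for the cross term, we conclude that
$$|\mathcal I_{uv}-\bar{\mathcal I}_{uv}|\lesssim\big(1_{u\ne v}|D_{uv}|^2+\|\Theta_u\|\operatorname{tr}\Xi_v\big)/M.$$
Summing with the positive weights $\varrho_v/\bar\gamma_v$ shows that the denominator of (1) has relative error $\lesssim\Lambda_u/M$. Its numerator has relative error $\lesssim1/M$. ∎

## Appendix E: Proof of Proposition 1

Here $\lesssim$ and $\asymp$ hide constants depending only on $c$, and they refer to the positive semidefinite order for matrices. Put $\Gamma=D^{-1}-I$, so that $\omega_v=(D\Gamma D)_{vv}$.

(a) Normalize $\sigma^2=1$. Then $I\preceq Z\preceq T^{-1}\preceq I+\sum\tau_uR_u\lesssim I$. Each pilot has at most $c$ columns, each with covariance $\lesssim I/M$. This gives the middle bound in (3), $D\asymp I$ and $\|\Theta_u\|\lesssim1/M$. Next, $\omega_v\gtrsim\Gamma_{vv}\gtrsim\operatorname{tr}(R_v^2)/M\gtrsim1$, which gives the last bound in (3). Finally, $\|\Theta_u\|\operatorname{tr}\Xi_v\lesssim\tau_u\bar\gamma_v$, which bounds $\Lambda_u$.

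(b) Put $d_u=\|R_u\|$ and $\pi_u=Bp_ud_u/(\sigma^2+\sum_{i_w=i_u}Bp_wd_w)$. Then $\operatorname{Cov}\hat h_u\asymp d_u\pi_uI$. The identity $\tilde R_u^{-1}=R_u^{-1}+Bp_u(\Psi_{i_u}-Bp_uR_u)^{-1}$ gives $\tilde R_u\asymp d_u(1-\pi_u)I$. After rescaling, $Z\asymp I$.

Let $t_u=\tau_u\operatorname{tr}(R_uT)$. The matrix $\operatorname{diag}(t_u)-\Gamma$ is the expected $T$-weighted Gram matrix of the estimation errors. It is block diagonal by pilot, with block traces at most $c$. Hence
$$D\preceq(1+c)(I+\operatorname{diag}(t_u))^{-1}.\tag{21}$$
At most one user per pilot has $\pi_u>1/2$. The others satisfy $t_u\lesssim\tau_u\operatorname{tr}(\tilde R_uT)$. Their $t_u$ therefore sum to $\lesssim1$ on each pilot, and to $\lesssim\operatorname{tr}(ZT)$ in total. Since $1-D_{uu}\le\min\{1,t_u\}$,
$$M-\operatorname{tr}(ZT)=\operatorname{tr}(I-D)\le B+C_c\operatorname{tr}(ZT).$$
Thus $\operatorname{tr}T\asymp M$, $t_u\asymp M\tau_ud_u$, and $\sum_{i_u=b}\tau_ud_u/(1+t_u)\lesssim1/M$. With (21), this gives the middle bound in (3). Summing over $b$ in (2) gives $T\asymp I$, and hence the first bound. The last bound follows from $\|\Omega_v\|\lesssim D_{vv}/M$ and
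$$\omega_v\ge(1-D_{vv})^2/\Gamma_{vv}\gtrsim1/t_v\gtrsim D_{vv}.$$

To bound $\Lambda_u$, put $y=De_u-D_{uu}e_u$. It is supported on the other users of pilot $i_u$, and $y^HD^{-1}y\le D_{uu}^2\Gamma_{uu}\le t_u$. By (21) and the Cauchy–Schwarz inequality,
$$\|\operatorname{Cov}(\hat Hy)\|\lesssim\Big(\sum_w|y_w|\sqrt{t_w\pi_w/M}\Big)^2\lesssim t_u(1-\pi_u)/M.$$
So $\operatorname{Cov}(\hat Hy)\lesssim\tau_u\tilde R_u$, and
$$T^{-1/2}\Theta_uT^{-1/2}=\operatorname{Cov}(\hat HDe_u)+\tau_u\tilde R_u\asymp D_{uu}^2\operatorname{Cov}(\hat He_u)+\tau_u\tilde R_u.$$
The right side has bounded condition number. ∎

## Appendix F: Proof of Theorem 5

Let $H'$ have columns $\sqrt{\alpha_b}\xi_b$. Put $E'=(I+H'^HH')^{-1}$ and $g'_b=H'E'e_b$. For $i_u=c$ and $i_v=b$,
$$\delta_{uv}-E_{uv}=\theta_u\theta_v(\delta_{cb}-E'_{cb}),\qquad g_v=\theta_vg'_b/\sqrt{z_0}.\tag{22}$$
Phase symmetry gives $\mathbb EE'_{cb}=0$ for $c\ne b$.

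### A. Exact integrals

Define
$$r_c(s)=1-q_c+q_ce^s,\qquad q_c(s)=\frac{q_ce^s}{r_c(s)},\qquad f_c(s)=q_c'(s)=\frac{f_ce^s}{r_c(s)^2}.$$
Use the index $0$ for the noise, with $r_0=1$, $f_0=t$ and $f_0(s)=te^s$. Then $V=\sum_{c\ge0}f_c$. Fix a pilot $b$, and define the random variable $S$ by
$$te^S=\xi_b^H\Big(I+\sum_{c\ne b}\alpha_c\xi_c\xi_c^H\Big)^{-1}\xi_b.$$
Then $1-E'_{bb}=q_b(S)$.

Let $n_b(s)$ be a sum of independent variables: one Poisson variable of mean $te^s$, and a Bernoulli variable of mean $q_c(s)$ for each pilot $c\ne b$. Let $n_{bc}$ omit pilot $c$ as well, with $n_{b0}=n_b$. Theorem 2 says that $\mathbb P\{S>s\}=\mathbb P\{n_b(s)<M\}$. Hence $S$ has density $\sum_{c\ge0,c\ne b}k_c(s)$, where
$$k_c(s)=f_c(s)\,\mathbb P\{n_{bc}(s)=M-1\}.$$

The derivative of $E'_{bb}$ in $\ln\alpha_c$ is $|E'_{cb}|^2$, and its derivative in the noise level $\nu$ at $\nu=1$ is $\|g'_b\|^2$. Differentiate $1-\mathbb EE'_{bb}=\int f_b(s)\mathbb P\{n_b(s)<M\}ds$, holding the scale $t$ fixed. This gives
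$$\mathbb E|E'_{cb}|^2=\int f_b(s)k_c(s)\,ds\quad(c\ne b),\qquad \mathbb E\|g'_b\|^2=\int f_b(s)k_0(s)\,ds.\tag{23}$$

### B. Uniform expansion

The law of $n_{bc}(s)$ is an exponential tilt of that of $n_{bc}(0)$. Therefore
$$k_c(s)=k_c(0)\,e^{-\psi(s)}\frac{r_b(s)}{r_c(s)},\qquad \psi(s)=t(e^s-1)+\sum_{d\ge1}\ln r_d(s)-Ms.$$
By (4), $\psi(0)=\psi'(0)=0$ and $\psi''(0)=V$. Termwise differentiation gives $|\psi'''|,|\psi''''|\le\psi''$. Thus $Ve^{-|s|}\le\psi''(s)\le Ve^{|s|}$, and $\psi(s)\ge V(|s|-1+e^{-|s|})$.

The variable $n_{bc}(0)$ has mean within $1$ of $M-1$, and variance $V'\in[V-\frac12,V]$. Its characteristic function has modulus at most $e^{-V'(1-\cos\vartheta)}$. After centering at $M-1$, that function equals
$$e^{-V'\vartheta^2/2}\big(1+\text{odd terms}+O(\vartheta^2+V\vartheta^4+V^2\vartheta^6)\big)$$
for $|\vartheta|\le V^{-1/3}$. Fourier inversion gives $k_c(0)=f_c(2\pi V)^{-1/2}(1+O(1/V))$.

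Let $\phi>0$ satisfy $\phi(0)=1$ and $|(\ln\phi)'|,|(\ln\phi)''|\le C$. For $|s|\le V^{-1/3}$,
$$e^{-\psi}\phi\,r_b/r_c=e^{-Vs^2/2}\big(1+c_1s+c_3Vs^3+O(s^2+Vs^4+V^2s^6)\big),$$
with bounded $c_1,c_3$. For $V\ge C$, the other values of $s$ contribute $O(e^{-V^{1/3}/C})$ to the moments of this function of order at most two. Consequently,
$$\int s^j\phi(s)k_c(s)\,ds=\frac{f_c}V\times\begin{cases}1+O(1/V),&j=0,\\O(1/V),&j=1,\\V^{-1}(1+O(1/V)),&j=2.\end{cases}\tag{24}$$

### C. The four claims

*Part 1.* For $i_v=b$, (22) gives
$$\frac{\bar\eta_v^{\rm ul}}{\eta_v^{\rm ul}}-1=\frac{e^{-S}-1}{1+(\alpha_b-a_v)t}.\tag{25}$$
Apply (24) with $j=2$ and $\phi=((1-e^{-s})/s)^2$, and sum over $c$. This gives the $L^2$ bound. Next,
$$\ln(1+\eta_v^{\rm ul})=\ln(1+\alpha_bte^S)-\ln(1+(\alpha_b-a_v)te^S)$$
has first and second derivatives in $S$ bounded by $1$. By (24), $\mathbb ES$ and $\mathbb ES^2$ are $O(1/V)$. This gives the SE bound.

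*Part 2.* We have $q_b(s)-q_b=f_bs\chi(s)$, where $\chi(s)=(e^s-1)/(sr_b(s))$. Use (23), and apply (24) with $\phi=\chi$, $\chi^2$ and $e^s/r_b^2$. Up to factors $1+O(1/V)$,
$$1-\mathbb EE'_{bb}=q_b,\qquad \operatorname{Var}E'_{bb}=\frac{f_b^2}V,\qquad \mathbb E|E'_{cb}|^2=\frac{f_bf_c}V,\qquad \mathbb E\|g'_b\|^2=\frac{f_bt}V.$$
By (5) and (22), each $\mu_v$, $\gamma_v$ and $\mathcal I_{uv}$ has relative error $O(1/V)$. All terms in (1) are nonnegative, so the claim follows.

*Part 3.* Sufficiency follows from part 1. For necessity, (25) forces $S\to0$ in probability. The density of $S$ is at most $\psi''(s)\le Ve^{|s|}$, so $V\to\infty$.

*Part 4.* Take one BS and $B$ users with distinct pilots, $d_u=1$, and equal uplink powers. Let the pilot power tend to infinity, then $\varrho_u$ alone, and then the common gain $\alpha=\tau_u/\sigma^2$. Put $n=M-B$. Then $t,V\to n$, and $\bar\eta_u^{\rm dl}/\alpha^2\to n^3$ by (5). Also, $\alpha E_{uu}$ increases to the reciprocal of a Gamma variable of shape $n+1$. That reciprocal has variance $1/(n^2(n-1))$. Hence $\eta_u^{\rm dl}/\alpha^2\to n^2(n-1)$, which gives the stated limit. ∎

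## Appendix G: Proof of Theorem 6

At each BS, $\sum_u\Theta_u+\sigma^2T=\mathcal P(D)+A=(\mathrm{id}-\mathcal P\mathcal P^*)(I)$. Pair this with $\Xi_v$ and add $\sum_{u\ne v}|D_{uv}|^2$ to obtain
$$\sum_u\bar{\mathcal I}_{uv}+\sigma^2\bar\gamma_v=D_{vv}(1-D_{vv})=\bar\mu_v^2/\bar\eta_v^{\rm ul}.$$
The rest is the argument of [1]. With $\lambda_v=\varrho_v/\bar\gamma_v$, the required equalities read
$$\lambda_u\Big(\sum_w\bar{\mathcal I}_{wu}+\sigma^2\bar\gamma_u\Big)-\sum_v\bar{\mathcal I}_{uv}\lambda_v=\tau_u\sigma^2.$$
The coefficient matrix has nonpositive off-diagonal entries and positive column sums $\sigma^2\bar\gamma_v$. The system therefore has a positive solution. Summing over $u$ gives $\sum_u\varrho_u=\sum_u\tau_u$. ∎
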